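\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate,xcolor,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Pairs}{Pairs}
\newcommand{\lperp}[1]{{}^{\perp}#1}

\title{The $s$-weak order and the $m$-Tamari lattice beyond type $A$}
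\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ceballos and Pons asked whether $s$-permutahedra and $s$-associahedra exist for all finite Coxeter groups. We show that they do not, if the generalization is to be a semidistributive lattice that extends the classical one and agrees with the known objects on faces of rank two. In types $E_6$, $E_7$ and $E_8$ there is no such $s$-permutahedron, whatever its number of vertices. For $m\geq2$ and irreducible groups of rank at least five, we prove that an $m$-Tamari lattice with Fuss--Catalan many elements on every face exists exactly in types $A$, $B$ and $D$. These lattices come from one uniform construction. In type $D$, the pure intervals of such a lattice never form a polytopal complex.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The weak order and the Tamari lattice have been generalized in two directions, and this paper is about whether the two can be combined.

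The first direction changes the group. Every finite Coxeter group $W$ has a weak order, carried by the $W$-permutahedron, and one Cambrian lattice for each Coxeter element $c$, carried by a generalized associahedron~\cite{Rea06,HLT11}.

The second direction stays in type $A$ and subdivides the polytopes. It leads to the $m$-Tamari and $\nu$-Tamari lattices~\cite{BPR12,PRV17}, and to the $s$-weak order of Ceballos and Pons~\cite{CP1,CP2}. The pure intervals of these lattices are the cells of subdivisions of the associahedron~\cite{CPS19} and of the permutahedron~\cite{GMPTY,PP24}.

Ceballos and Pons end~\cite{CP2} by asking for $s$-permutahedra and $s$-associahedra of every finite Coxeter type. For constant $s=(m,\dots,m)$ they expect $\prod_i(1+me_i)$ vertices for the former and
\[
\Cat^{(m)}(W)=\prod_i\frac{mh+e_i+1}{e_i+1}
\]
vertices for the latter, where $e_i$ are the exponents and $h$ is the Coxeter number. The problem for $m$-Tamari lattices is older. Kallipoliti and M\"uhle~\cite{KM15} pose it and report that their construction gives too many elements for other Cambrian lattices. The $m$-Cambrian lattices of Stump, Thomas and Williams~\cite{STW} have the right size in all types, but they are not the $m$-Tamari lattices in type $A$. Type $B$ analogues of the subdivided associahedra appear in~\cite{CPS19}, and Thomas and Williams~\cite{TW19} propose rational analogues of Tamari lattices in the classical types.

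A negative answer only makes sense once the requirements are fixed. We keep three features of the type $A$ objects. The new lattice should be semidistributive. It should contain the weak order, or the Cambrian lattice, as a sublattice. On the edges, the squares and the faces of type $A_2$, it should be what it already is in type $A$. We call such a lattice a \defn{standard extension} (Definition~\ref{def:standard}).

\begin{maintheorem}\label{thm:A}
Let $W$ be of type $E_6$, $E_7$ or $E_8$. In every standard extension of the weak order on $W$, some $3$-dimensional face of the permutahedron contains a pure interval of dimension $4$. In particular, the pure intervals do not subdivide the permutahedron face by face.
\end{maintheorem}

Theorem~\ref{thm:A} assumes nothing about the number of elements. For associahedra we impose the predicted numbers. An \defn{$m$-Tamari lattice of type $(W,c)$} is a standard extension of the $c$-Cambrian lattice with Fuss--Catalan many elements on every face.

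\begin{maintheorem}\label{thm:B}
Let $m\geq2$ and let $W$ be irreducible of rank at least $5$. An $m$-Tamari lattice of type $(W,c)$ exists for some $c$ if and only if $W$ is of type $A$, $B$ or $D$.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Let $m\geq 2$ and $n\geq4$. The pure intervals of an $m$-Tamari lattice of type $(D_n,c)$ never form a polytopal complex.
\end{maintheorem}

Thus type $A$ is the only irreducible simply laced type with an $m$-associahedron in this sense. We do not decide the cases $F_4$, $H_3$, $H_4$, the polytopality of our type $B$ lattices, or the existence of $s$-permutahedra in types $B$ and $D$.

The paper has three parts. Part~\ref{part:perm} defines standard extensions and observes that each face of type $A_2$ singles out one of its two generators (Lemma~\ref{lem:dominate}). In type $E$ these choices cannot be made coherently, which gives Theorem~\ref{thm:A}. Part~\ref{part:asso} constructs an $s$-Tamari lattice for every Weyl group and every Coxeter element (Definition~\ref{def:sTam}) and counts its elements in the classical types (Theorem~\ref{thm:classical}). It then proves Theorems~\ref{thm:B} and~\ref{thm:C}. Part~\ref{part:open} lists what remains open.

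\part{The $s$-permutahedron}\label{part:perm}

\section{Labels and bricks (background)}

\subsection{Semidistributive lattices}
Let $\to$ be a reflexive relation on a finite set $J$. For $X\subseteq J$, let $X^\perp$ be the set of elements receiving no arrow from $X$, and $\lperp X$ the set of elements sending no arrow to $X$. The pairs $(X,Y)$ with $Y=X^\perp$ and $X=\lperp Y$, ordered by inclusion of $X$, form a lattice $\Pairs(J,\to)$. Meets intersect the sets $X$ and joins intersect the sets $Y$.

Write $p\twoheadrightarrow q$ if $q\to r$ always implies $p\to r$, and $p\hookrightarrow q$ if $r\to p$ always implies $r\to q$. We say that $\to$ \defn{factors} if for every arrow $p\to r$ there is $q$ with $p\twoheadrightarrow q\hookrightarrow r$. Two elements are \defn{compatible} if there is no arrow between them in either direction. A set is compatible if its elements are pairwise compatible.

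\begin{theorem}[\cite{RST21,Bar19}]\label{thm:RST}
Let $L$ be a finite semidistributive lattice and $J$ its set of join-irreducible elements. For $q\in J$, let $\kappa(q)$ be the largest element whose meet with $q$ is the lower cover of $q$. Put $p\to q$ if $p\not\leq\kappa(q)$.
\begin{enumerate}
\item The relation $\to$ factors, and $L\cong\Pairs(J,\to)$.
\item Call $X'\cap Y$ the set of \defn{labels} of the interval $[(X,Y),(X',Y')]$. A cover has exactly one label. An interval is isomorphic to the lattice $\Pairs$ of its labels, with the induced relation.
\item Sending an element to the set $D$ of labels of its upper covers is a bijection from $L$ to the compatible subsets of $J$. The element attached to $D$ has $X=\lperp D$. The labels of lower covers also give a bijection onto the compatible subsets.
\end{enumerate}
Conversely, if a reflexive relation factors and has no cycles other than loops, then $\Pairs(J,\to)$ is semidistributive and $\to$ is its relation as above.
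\end{theorem}

As in~\cite{CP2}, a \defn{pure interval} is an interval $[x,x\vee\bigvee\mathcal A]$ where $\mathcal A$ is a set of upper covers of $x$, and its \defn{dimension} is $|\mathcal A|$. This notion is self-dual. Indeed, if the top of a semidistributive lattice is the join of its atoms $d$, then the $\kappa(d)$ are its coatoms and their meet is the bottom. We call $L$ \defn{polytopal} if its pure intervals are the vertex sets of the cells of a polytopal complex, with matching dimensions.

\subsection{The weak order and the Cambrian lattices}
From now on $W$ is a Weyl group and $K$ is its weak order or one of its Cambrian lattices. The lattice $K$ is semidistributive, and its pure intervals are the \defn{faces} of the corresponding polytope. Each face $F$ has a Coxeter type $W_F$.

We describe the labels of $K$ by modules. A Cambrian lattice is the lattice of torsion classes of a hereditary algebra of type $W$, which is a path algebra when $W$ is simply laced~\cite{IT09}. The weak order of a simply laced group is the lattice of torsion classes of the preprojective algebra~\cite{Miz14}. In both cases the following facts hold~\cite{DIRRT,AP22}.
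\begin{itemize}
\item The labels are the \defn{bricks}, that is, the modules whose endomorphism ring is a division ring. We have $P\to Q$ if and only if $\Hom(P,Q)\neq0$. Their dimension vectors are positive roots.
\item Call two bricks \defn{orthogonal} if they are compatible in $K$, and call a set of pairwise orthogonal bricks a \defn{semibrick}. Every semibrick labels the bottom edges of a face. The labels of this face are the bricks obtained from the semibrick by iterated extensions.
\item Two members of the semibrick are \defn{adjacent} in the Coxeter diagram of the face when their roots have nonzero inner product.
\end{itemize}

Suppose that $W$ is simply laced and that $A,B$ are orthogonal and adjacent. Write $A/B$ for the nonsplit extension with quotient $A$ and submodule $B$, when it exists. In the weak order both $A/B$ and $B/A$ exist, and they label the two middle edges of a hexagon. In a Cambrian lattice exactly one of them exists, and it labels the middle edge of a pentagon.

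\section{Standard extensions}

\subsection{Definition}
For $s=(0,a,b)$, an $s$-decreasing tree is determined by its inversion numbers $(i,j,k)=(\#(3,2),\#(3,1),\#(2,1))$. This identifies the $s$-weak order with the set
\begin{equation}\label{eq:ranktwo}
\{(i,j,k)\ :\ 0\leq i,j\leq b,\quad 0\leq k\leq a,\quad k=0\text{ if }j<i,\quad k=a\text{ if }j>i\},
\end{equation}
ordered componentwise. The $s$-Tamari lattice is the part where $j\leq i$. The \defn{corners} are the triples in which every coordinate is $0$ or maximal. They form a hexagon in the first lattice and a pentagon in the second.

\begin{definition}\label{def:standard}
Let $L$ be a finite semidistributive lattice containing $K$ as a sublattice, with the same bottom and top. For a face $F=[u,v]$ of $K$, let $L_F$ be the interval $[u,v]$ of $L$. We call $L$ a \defn{standard extension} of $K$ if the following hold.
\begin{enumerate}[(i)]
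\item If $F$ is an edge, then $L_F$ is a chain with at least two covers.
\item If $F$ is a square, then $L_F$ is a product of two chains, with $F$ as its set of corners.
\item If $F$ has type $A_2$, then for some $s=(0,a,b)$ the lattice $L_F$ is the $s$-weak order, or the $s$-Tamari lattice or its dual, with $F$ as its set of corners.
\end{enumerate}
An \defn{$m$-Tamari lattice of type $(W,c)$} is a standard extension of the $c$-Cambrian lattice such that $|L_F|=\Cat^{(m)}(W_F)$ for every face $F$.
\end{definition}

Here $\Cat^{(m)}$ is multiplicative over irreducible components. In an $m$-Tamari lattice, every edge of $K$ is cut into $m$ covers.

\begin{example}
Suppose that all entries of $s$ are at least $2$. The $s$-decreasing trees whose inversion numbers are all $0$ or maximal form a copy of the weak order inside the $s$-weak order. A face is an ordered set partition. On the corresponding interval the inversion numbers between different blocks are constant, so this interval is the product of the $s$-weak orders of the blocks. Hence the $s$-weak order is a standard extension. The $m$-Tamari lattice is treated in Section~\ref{sec:construction}.
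\end{example}

\subsection{Pieces and domination}
In this subsection $W$ is simply laced and $L$ is a standard extension of $K$.

\begin{lemma}\label{lem:dominate}
\leavevmode
\begin{enumerate}
\item All edges of $K$ labelled by a brick $P$ carry the same sequence $P_1,P_2,\dots$ of labels of $L$, read from bottom to top. We call these labels the \defn{pieces} of $P$.
\item If $A$ and $B$ are orthogonal, every piece of $A$ is compatible with every piece of $B$.
\item If they are also adjacent, exactly one of them has a piece compatible with a piece of a nonsplit extension of $A$ and $B$. We say that it \defn{dominates} the other. It has this property for each extension $A/B$ or $B/A$ that exists.
\item Let $K$ be Cambrian, and let $P\to Q$ be the arrow between the dominating brick and the extension, in whichever direction it goes. Then $P_j$ and $Q_i$ are compatible if and only if $j<i$.
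\end{enumerate}
\end{lemma}

\begin{proof}
We first read off the labels in~\eqref{eq:ranktwo}. A cover that raises the first coordinate to $i$ has label $(i,0,0)$. A cover that raises only the third coordinate, to $k$, has label $(0,0,k)$. A cover that raises only the second coordinate, to $j$, has label $(j,j,0)$ if $k=0$ and $(0,j,a)$ if $k=a$. The elements with two lower covers are
\[
(i,i,k)\ \text{ with } i,k\geq1,\qquad (i,j,0)\ \text{ with } 1\leq j<i,\qquad (i,j,a)\ \text{ with } 1\leq i<j.
\]
The same description holds in the $s$-Tamari lattice, without the labels $(0,j,a)$ and the last family.

It follows that in every $2$-face, the top edge of one side and the bottom edge of the other side carry the same sequence of labels. This is also clear for squares. Now let $u\lessdot v$ be a cover of $K$ with label the join-irreducible element $p$. If $v\neq p$, choose a second lower cover $u'\geq p$ of $v$. In the $2$-face spanned by $u$, $u'$ and $v$, the bottom edge on the side of $u'$ has label $p$ and carries the same sequence. Repeating this, we reach the unique edge with top $p$. This proves~(1).

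By Theorem~\ref{thm:RST}, compatibility can be tested in any interval containing both labels. Statements (2), (3) and (4) therefore follow from the list of elements with two lower covers. The dominating brick is the one whose pieces raise the first coordinate, and $b\geq2$ by condition~(i).
\end{proof}

\section{The obstruction in type $E$}

Let $L$ be a standard extension of the weak order of a simply laced group. A \defn{path} $A-B-C$ is a semibrick in which $B$ is adjacent to $A$ and to $C$, while $A$ and $C$ are not adjacent. It spans a face of type $A_3$.

\begin{lemma}\label{lem:four}
Let $A-B-C$ be a path with face $F$. If both $A$ and $C$ dominate $B$, then $L_F$ contains a pure interval of dimension $4$.
\end{lemma}

\begin{proof}
Choose compatible pieces of $A$ and $B/A$, and compatible pieces of $C$ and $B/C$. Each of $A$ and $B/A$ is orthogonal to each of $C$ and $B/C$. So the four chosen pieces are pairwise compatible. By Theorem~\ref{thm:RST}(3), they label the upper covers of an element of $L_F$.
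\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that the statement fails. By Lemma~\ref{lem:four}, the middle of a path is never dominated by both of its ends.

The diagram of $W$ contains a path of simple modules $T'-X-S-Y-T$, and one more simple module $Z$ adjacent only to $S$ among these. Consider the six bricks
\[
X/S,\quad Y,\quad Z/S,\quad X,\quad Y/S,\quad Z
\]
in cyclic order. Any three consecutive ones form a path. In each of the six consecutive pairs one brick is dominated, and no brick is dominated twice. Hence each brick is dominated exactly once. In particular, $X/S$ is dominated by $Y$ or by $Z$. Since $T'-X/S-Y$ and $T'-X/S-Z$ are paths, $X/S$ dominates $T'$.

Let $G$ be the brick with composition factors $X,Y,S,Z$, top $X\oplus Y$ and socle $Z$. Every nonzero submodule of $G$ contains $Z$, so $\Hom(X/S,G)=0$. Every quotient of $G$ that involves $S$ also involves $Y$, so $\Hom(G,X/S)=0$. The roots of $X/S$ and $G$ have inner product $0$, and both bricks are orthogonal and adjacent to $T'$. Thus $X/S-T'-G$ is a path. As $X/S$ dominates $T'$, the brick $T'$ must dominate $G$.

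The definition of $G$ is symmetric in $X$ and $Y$, so $T$ dominates $G$ as well. But $T'-G-T$ is a path, a contradiction.
\end{proof}

\begin{remark}
If we also prescribe the faces of type $A_3$ to be $s$-weak orders, the obstruction appears already in type $D_4$. In the $s$-weak order of rank three, the middle generator dominates exactly one of its two neighbors. This cannot hold for all three pairs of neighbors of a trivalent node.
\end{remark}

\part{The $s$-associahedron}\label{part:asso}

\section{The $s$-Tamari lattice of a Weyl group}\label{sec:construction}

\subsection{The construction}
Let $K$ be the $c$-Cambrian lattice. Its bricks are the indecomposable modules, and we identify them with the positive roots. Each is of the form $\tau^{r-1}I$, where $I$ is injective and $\tau$ is the Auslander--Reiten translation. We call $r$ its \defn{round}, write $r(\beta)$ for the round of $\beta$, and write $\Phi_r$ for the set of roots in round $r$. Equivalently, $\Phi_r$ consists of the inversions contributed by the $r$-th copy of $c$ in the $c$-sorting word of the longest element. The relation $\to$ has no cycles other than loops, and
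\begin{equation}\label{eq:rounds}
\beta\to\gamma\ \Longrightarrow\ r(\beta)\geq r(\gamma),
\qquad\qquad
r(\beta)\geq r(\gamma)\ \Longrightarrow\ \Ext^1(\beta,\gamma)=0.
\end{equation}
The second implication follows from the first by the Auslander--Reiten formula.

\begin{definition}\label{def:sTam}
Let $s=(s_1,s_2,\dots)$ assign a positive integer to each round. Let $J_s$ be the set of pairs $(\beta,k)$ with $1\leq k\leq s_{r(\beta)}$. The \defn{time} of $(\beta,k)$ is $(r(\beta),k)$, and times are ordered lexicographically. Put
\[
(\beta,k)\to(\gamma,l)\quad\Longleftrightarrow\quad \beta\to\gamma\ \text{ and }\ (r(\beta),k)\geq(r(\gamma),l).
\]
The \defn{$s$-Tamari lattice of type $(W,c)$} is $\Tam_s(W,c)=\Pairs(J_s,\to)$.
\end{definition}

\begin{proposition}\label{prop:lattice}
The lattice $\Tam_s(W,c)$ is semidistributive and contains $K$ as a sublattice. The labels over a face $F$ are the pairs $(\beta,k)$ such that $\beta$ is a label of $F$.
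\end{proposition}

\begin{proof}
The relation on $J_s$ has no cycles other than loops. Given $(\beta,k)\to(\gamma,l)$, choose $\delta$ with $\beta\twoheadrightarrow\delta\hookrightarrow\gamma$. Then $r(\beta)\geq r(\delta)\geq r(\gamma)$, so there is $j$ such that the time of $(\delta,j)$ lies weakly between the two given times. By transitivity of the order on times, $(\beta,k)\twoheadrightarrow(\delta,j)\hookrightarrow(\gamma,l)$. So the relation factors, and Theorem~\ref{thm:RST} applies.

If $\beta\to\gamma$, the last copy of $\beta$ has an arrow to every copy of $\gamma$, and every copy of $\beta$ has an arrow to the first copy of $\gamma$. Hence replacing each root by all its copies sends an element $(X,Y)$ of $K$ to an element of $\Tam_s(W,c)$. This map preserves intersections of the sets $X$ and of the sets $Y$, and the proposition follows.
\end{proof}

In types $A$, $B$, $D$ we call $c$ \defn{linear} if it is the product of the simple reflections in the order $e_1-e_2,\ e_2-e_3,\dots$. Its rounds are as follows.
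\[
\begin{array}{lll}
A_{n-1}: & \Phi_r=\{e_r-e_j: r<j\leq n\}, & r<n,\\[2pt]
B_n: & \Phi_r=\{e_r-e_j: r<j\leq n\}\cup\{e_r+e_i:i<r\}\cup\{e_r\}, & r\leq n,\\[2pt]
D_n: & \Phi_r=\{e_r-e_j: r<j<n\}\cup\{e_r+e_i:i<r\}\cup\{e_r\pm e_n\}, & r<n.
\end{array}
\]

\begin{proposition}\label{prop:typeA}
For $W=A_{n-1}$ and $c$ linear, $\Tam_s(W,c)$ is the $s$-Tamari lattice of~\cite{CP1} for the composition $(0,s_{n-1},\dots,s_1)$.
\end{proposition}

\begin{proof}
Write $(i,j,l)$ for $(e_i-e_j,l)$. We have $e_i-e_j\to e_{i'}-e_{j'}$ if and only if $i'\leq i<j'\leq j$. After reversing the indices, the inversion multisets of $s$-Tamari trees are the sets $X\subseteq J_s$ that satisfy two rules:
\begin{enumerate}[(a)]
\item if $(i,k,l)\in X$, then $(i,j,l')\in X$ for all $i<j\leq k$ and $l'\leq l$;
\item if $(i,j,l)\in X$ and $(j,k,1)\in X$, then $(i,k,l)\in X$.
\end{enumerate}
In each rule, every target of an arrow from the conclusion is a target of an arrow from one of the hypotheses. So every set $\lperp Y$ satisfies both rules.

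Conversely, let $X$ satisfy the rules and let $(i,k,l)\notin X$. Take $j>i$ minimal with $(i,j,l)\notin X$, so that $(i,k,l)\to(i,j,l)$. It suffices to show that $(i,j,l)\in X^\perp$. Suppose that some $(i',j',l')\in X$ has an arrow to it. If $i'=i$, rule~(a) gives $(i,j,l)\in X$. If $i<i'<j$, then $(i',j,1)\in X$ by~(a) and $(i,i',l)\in X$ by minimality, so~(b) gives $(i,j,l)\in X$. Both cases are impossible.
\end{proof}

\subsection{Enumeration}
Our goal is the existence half of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:classical}
Let $W$ be of type $A$, $B$ or $D$, let $c$ be linear, and let $s=(m,\dots,m)$ with $m\geq2$. Then $\Tam_s(W,c)$ is an $m$-Tamari lattice of type $(W,c)$.
\end{theorem}

We count in the lattice $[1,c]$ of noncrossing partitions, an interval in the absolute order. Let $t_\beta$ be the reflection in $\beta$. A sequence of indecomposable modules is \defn{exceptional} if $\Hom$ and $\Ext^1$ vanish from each term to every earlier term. We use three known facts.
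\begin{itemize}
\item A sequence $(\beta_1,\dots,\beta_k)$ is exceptional if and only if $t_{\beta_1}\cdots t_{\beta_k}$ is a shortest reflection factorization of an element of $[1,c]$~\cite{IT09,HK16}.
\item A semibrick can be ordered into an exceptional sequence, and taking the product is a bijection from semibricks to $[1,c]$. If $\pi_F$ is the element attached to the bottom labels of a face $F$, the labels of $F$ are the roots $\beta$ with $t_\beta\leq\pi_F$~\cite{IT09,HK16}.
\item The number of multichains $u_1\leq\dots\leq u_m\leq\pi_F$ is $\Cat^{(m)}(W_F)$~\cite{Arm09}.
\end{itemize}

Let $\mathcal N$ be the ring with basis $[1,c]$ in which $u\cdot v=uv$ if $uv\leq c$ and the absolute lengths add, and $u\cdot v=0$ otherwise. It is graded by absolute length. Set
\[
\zeta=\sum_{u\leq c}u,
\qquad\qquad
R_r=\sum_{\substack{I\subseteq\Phi_r\\ I\text{ semibrick}}}\ \prod_{\beta\in I}t_\beta .
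\]
By~\eqref{eq:rounds} there are no extensions within a round, so the reflections in each product commute.

\begin{lemma}\label{lem:product}
For any $W$, $c$ and $s$, the number of elements of $\Tam_s(W,c)$ over a face $F$ is the sum of the coefficients of all $u\leq\pi_F$ in $R_1^{s_1}R_2^{s_2}\cdots$. Moreover $R_1R_2\cdots=\zeta$.
\end{lemma}

\begin{proof}
A subset of $J_s$ is compatible if and only if its roots at each time form a semibrick and there is no nonzero map from a later time to an earlier time. By~\eqref{eq:rounds}, this says that listing the roots by increasing time gives an exceptional sequence. So the compatible sets correspond to the nonzero terms in the expansion of $R_1^{s_1}R_2^{s_2}\cdots$. The roots are labels of $F$ exactly when the term is at most $\pi_F$. Theorem~\ref{thm:RST}(3) gives the first claim. For $s=(1,1,\dots)$ the compatible sets are the semibricks, which gives the second.
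\end{proof}

\begin{lemma}\label{lem:tworounds}
For linear $c$ in types $A$, $B$ and $D$, the labels of a face of type $A_2$ or $B_2$ meet exactly two rounds.
\end{lemma}

\begin{proof}
In type $A$, the roots on $i<j<k$ have rounds $i,i,j$.

For the other types we use the circular models of noncrossing partitions~\cite{Rei97,AR04}. In type $B_n$, place $1,\dots,n,-1,\dots,-n$ around a circle. In type $D_n$, do the same with $n-1$ in place of $n$ and put $\pm n$ at the center. Set $e_{-i}=-e_i$. The positive root proportional to $e_a-e_b$ lies in round $|a|$ whenever $b$ follows $a$ by less than half a turn, and whenever $b$ is at the center.

A face of type $A_2$ corresponds to a block of size three that does not cross its negative. Its points on the circle therefore span less than half a turn. List the block as $a,b,d$ in circular order, with the central point last if there is one. Its three roots have rounds $|a|,|a|,|b|$.

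A face of type $B_2$ has roots $e_i-e_j,\ e_i,\ e_i+e_j,\ e_j$ for some $i<j$, and their rounds are $i,i,j,j$.
\end{proof}

\begin{lemma}\label{lem:commute}
For linear $c$ in types $A$, $B$ and $D$, the elements $R_r$ commute.
\end{lemma}

\begin{proof}
Orthogonal bricks have roots with nonpositive inner product. Two roots of one round have positive inner product, except for $e_r\pm e_n$ in type $D$. Put $J_r=\sum_{\beta\in\Phi_r}t_\beta$. Then $R_r=1+J_r$ in types $A$ and $B$. In type $D$ we have $R_r=1+J_r+z_r$, where $z_r$ changes the signs of $e_r$ and $e_n$.

Fix $r<r'$. We compare the coefficients of an element $\pi$ of length two in $J_rJ_{r'}$ and in $J_{r'}J_r$. They agree if $\pi$ has type $A_1\times A_1$. Otherwise its roots form a chain $\gamma_p\to\dots\to\gamma_1$, and its factorizations are given by the pairs $(\gamma_{i+1},\gamma_i)$ and $(\gamma_1,\gamma_p)$. By~\eqref{eq:rounds} and Lemma~\ref{lem:tworounds}, the chain consists of two consecutive blocks lying in two rounds. Exactly one factorization goes from the first round to the second, and exactly one goes the other way. Hence $J_rJ_{r'}=J_{r'}J_r$.

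In type $D$ we must also treat degrees three and four, and for this identities in $W$ suffice. Clearly $z_rz_{r'}=z_{r'}z_r$. It remains to see that
\[
z_rJ_{r'}+J_rz_{r'}=J_{r'}z_r+z_{r'}J_r .
\]
Let $u$ and $v$ be the reflections in $e_r-e_{r'}\in\Phi_r$ and $e_r+e_{r'}\in\Phi_{r'}$. Conjugation by $z_r$ permutes the terms of $J_{r'}-v$, and conjugation by $z_{r'}$ permutes those of $J_r-u$. The remaining terms match because $z_rv=z_{r'}u$ and $uz_{r'}=vz_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
By Proposition~\ref{prop:lattice}, an edge becomes a chain with $m$ covers and a square becomes a product of two such chains. The labels of a pentagon are $B\to A/B\to A$. By Lemma~\ref{lem:tworounds}, the middle one shares its round with exactly one of the other two. The induced relation is then that of $\Tam_{(m,m)}(A_2,c)$ or its opposite, and Proposition~\ref{prop:typeA} gives condition~(iii).

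By Lemmas~\ref{lem:product} and~\ref{lem:commute}, we have $R_1^mR_2^m\cdots=\zeta^m$. The coefficient of $u$ in $\zeta^m$ counts the multichains $u_1\leq\dots\leq u_m=u$. Summing over $u\leq\pi_F$ gives $\Cat^{(m)}(W_F)$.
\end{proof}

\begin{remark}
In type $A$ the $J_r$ are Jucys--Murphy elements. In types $A$ and $B$, labelling reflections by their rounds gives, up to conventions, the parking function labellings of Stanley~\cite{Sta97} and Biane~\cite{Bia02}. Lemma~\ref{lem:commute} reflects the symmetry of those labellings.
\end{remark}

\section{The obstructions in types $D$ and $E$}

In this section $m\geq2$, the group $W$ is simply laced, and $L$ is an $m$-Tamari lattice of type $(W,c)$.

For adjacent members of a semibrick we write $A\rhd B$ when $A/B$ exists. This turns the diagram of the semibrick into a quiver. The labels of its face are the indecomposable representations of that quiver. We write $[AB\cdots]$ for the one whose factors are $A,B,\dots$, each taken once.

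The dual of $L$ is an $m$-Tamari lattice for the opposite quiver, with the same domination relation. So each statement below remains true when all signs $\rhd$ are reversed.

\subsection{Faces of type $A_3$}
Let $F$ be a face of type $A_3$. It has six bricks, six orthogonal pairs and four pentagons. Each pentagon gives one \defn{dominant pair}, formed by its dominating brick and its extension. The $6m$ pieces are distinct, because $F$ has a maximal chain through all its labels.

Lemma~\ref{lem:dominate} provides compatible sets of pieces. There are $1+6m$ of size at most one, $6m^2+4\binom m2$ of size two, and $m^3$ triples on the three bottom labels. We also have
\[
|L_F|=\Cat^{(m)}(A_3)=1+6m+6m^2+4\binom m2+m^3+\left(3m\binom m2+\binom m3\right).
\]
By Theorem~\ref{thm:RST}(3), there are exactly $3m\binom m2+\binom m3$ further compatible sets.

Two kinds of triples of bricks produce such sets.
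\begin{itemize}
\item A \defn{large triple} consists of a dominant pair and a brick orthogonal to both of its members. It gives $\ell=m\binom m2$ compatible sets.
\item A \defn{small triple} consists of two orthogonal bricks and a third that forms a dominant pair with each of them, where the two arrows both start or both end at the third brick. It gives $v=\sum_{i<m}i^2=2\binom m3+\binom m2$ compatible sets.
\end{itemize}
Since $\ell\geq v>\binom m3$, we obtain the following rule.
\begin{equation}\label{eq:budget}
\text{There are at most three large triples, and if there are three, then there is no small triple.}
\end{equation}

\begin{lemma}\label{lem:fork}
Let $A\lhd B\rhd C$ be a path. Then $B$ dominates at least one of $A$ and $C$. If it does not dominate both, then exactly one of the statements ``$A$ dominates $[BC]$'' and ``$C$ dominates $[AB]$'' holds.
\end{lemma}

\begin{proof}
Put $M=[AB]$, $N=[BC]$ and $E=[ABC]$. Besides the pairs among $A,B,C$, the orthogonal pairs are $\{M,C\}$, $\{A,N\}$ and $\{M,N\}$.

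If $A$ dominates $B$, then $\{A,M,C\}$ and $\{A,M,N\}$ are large. If $B$ dominates $A$, then $\{B,M,C\}$ is large. The same holds with $A$ and $C$ exchanged. By~\eqref{eq:budget}, the two ends cannot both dominate $B$, and if one of them does, there is no small triple.

If both statements of the lemma hold, then $\{A,C,E\}$ is small. If neither holds, then $\{M,N,E\}$ is small. So exactly one holds.
\end{proof}

\begin{lemma}\label{lem:line}
Let $A\rhd B\rhd C$ be a path. If $C$ dominates $[AB]$, then $C$ dominates $B$.
\end{lemma}

\begin{proof}
Define $M$, $N$ and $E$ as before. Besides the pairs among $A,B,C$, the orthogonal pairs are now $\{M,C\}$, $\{A,N\}$ and $\{B,E\}$.

The dominant pair of the pentagon on $A,B$ forms a large triple with $C$. The dominant pair of the pentagon on $B,C$ forms a large triple with $A$. By hypothesis, $\{C,E,B\}$ is a third large triple.

If $A$ dominated $N$, then $\{A,E,B\}$ would be a fourth. So $N$ dominates $A$, and $N\to E$ is a dominant pair. If $B$ dominated $C$, then $N\to B$ would be a dominant pair too, and $\{N,E,B\}$ would be small. This contradicts~\eqref{eq:budget}.
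\end{proof}

\subsection{Faces of type $D_4$}
A \defn{star} is a semibrick $\{S,X,Y,Z\}$ of type $D_4$, with center $S$.

\begin{lemma}\label{lem:source}
The center of a star is neither a source nor a sink.
\end{lemma}

\begin{proof}
By duality, suppose that $S\rhd X$, $S\rhd Y$ and $S\rhd Z$. Consider the cyclic sequence
\[
[SX],\quad Y,\quad [SZ],\quad X,\quad [SY],\quad Z.
\]
Any three consecutive terms form a path whose middle is a source or a sink. By Lemma~\ref{lem:fork}, each term dominates at least one neighbor. There are six terms and six consecutive pairs, so each term dominates exactly one neighbor.

Now apply the second part of Lemma~\ref{lem:fork} to $Y\lhd[SX]\rhd Z$ and to the two similar paths. It shows that, of any two of the statements
\[
X\text{ dominates }[SYZ],\qquad Y\text{ dominates }[SXZ],\qquad Z\text{ dominates }[SXY],
\]
exactly one holds. This is impossible for three statements.
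\end{proof}

Up to duality, every star therefore has the shape in the next lemma.

\begin{lemma}\label{lem:star}
Let $\{S,X,Y,Z\}$ be a star with $X\rhd S$, $S\rhd Y$ and $S\rhd Z$.
\begin{enumerate}
\item $Y$ dominates exactly one of $S$ and $[XSZ]$.
\item $[SY]$ dominates $[XSZ]$ if and only if $[SZ]$ dominates $[XSY]$.
\item $X$ dominates both $[SY]$ and $[SZ]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following paths, together with those obtained by exchanging $Y$ and $Z$:
\[
\text{(a) } Y\lhd S\rhd Z,\qquad
\text{(b) } S\rhd Y\lhd[XSZ],\qquad
\text{(c) } X\rhd[SY]\rhd Z,\qquad
\text{(d) } [SY]\lhd X\rhd[SZ].
\]
In~(b), the bricks $S$ and $[XSZ]$ are orthogonal because the latter has top $X$ and socle $Z$.

(1) By Lemma~\ref{lem:fork} for~(b), $Y$ dominates at least one of $S$ and $[XSZ]$. Suppose that it dominates $S$. Then $S$ dominates $Z$, by Lemma~\ref{lem:fork} for~(a). Hence $Z$ dominates $[XSY]$, by Lemma~\ref{lem:fork} for~(b) with $Y$ and $Z$ exchanged. Lemma~\ref{lem:line} for~(c) then shows that $Z$ dominates $[SY]$. By the second part of Lemma~\ref{lem:fork} for~(a), $Y$ does not dominate $[SZ]$. Finally, Lemma~\ref{lem:line} for~(c), with $Y$ and $Z$ exchanged, shows that $Y$ does not dominate $[XSZ]$.

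(2) By~(1), the second part of Lemma~\ref{lem:fork} applies to~(b). It says that $[SY]$ dominates $[XSZ]$ if and only if $S$ dominates $[XSYZ]$. The last condition is symmetric in $Y$ and $Z$.

(3) This follows from~(2) and Lemma~\ref{lem:fork} for~(d).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
The irreducible groups of rank at least five have type $A$, $B$, $D$ or $E$. Theorem~\ref{thm:classical} gives existence in the first three cases. Suppose that $L$ is an $m$-Tamari lattice of type $E$, for any Coxeter element.

Let $S$ be the simple module at the trivalent node. By Lemma~\ref{lem:source} and duality, we may name its neighbors so that $X\rhd S$, $S\rhd Y$ and $S\rhd Z$. Two of the three arms of the diagram have length at least two. So we may assume that $Y$ has a second neighbor $T$.

The bricks $S$, $[XSZ]$ and $T$ are the leaves of a star with center $Y$. Since $S\rhd Y$ and $[XSZ]\rhd Y$, Lemma~\ref{lem:source} forces $Y\rhd T$. The dual of Lemma~\ref{lem:star}(3) now shows that
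\[
T\text{ dominates both }[SY]\text{ and }[XSYZ].
\]
On the other hand, $X$, $T$ and $Z$ are the leaves of a star with center $[SY]$, where $X\rhd[SY]$, $[SY]\rhd T$ and $[SY]\rhd Z$. By Lemma~\ref{lem:star}(1),
\[
T\text{ dominates exactly one of }[SY]\text{ and }[XSYZ].
\]
This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:C}}
Let $L$ be an $m$-Tamari lattice of type $D_n$. Up to duality, Lemma~\ref{lem:star} applies to the star at the trivalent node. Rename its path~(d) as $A\lhd B\rhd C$, let $F$ be the face of this path, and put $M=[AB]$, $N=[BC]$ and $E=[ABC]$. The brick $B$ dominates $A$ and $C$, and one of two cases occurs:
\begin{enumerate}[(I)]
\item $A$ dominates $N$ and $C$ dominates $M$;
\item $N$ dominates $A$ and $M$ dominates $C$.
\end{enumerate}

\emph{The relation on $L_F$.}
The triples $\{B,M,C\}$ and $\{B,N,A\}$ are large, and $\{B,M,N\}$ is small. A second small triple is $\{A,C,E\}$ in case~(I) and $\{M,N,E\}$ in case~(II). Since
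\[
2\ell+2v=3m\binom m2+\binom m3,
\]
these triples account for all the remaining compatible sets. So $L_F$ has no labels other than the pieces, and no compatible pairs other than those of Lemma~\ref{lem:dominate}.

We can also determine the direction of each arrow. If $\Hom(P,Q)=0$, then $K$ has an element with an edge labelled $P$ below it and an edge labelled $Q$ above it. Hence no piece of $P$ has an arrow to a piece of $Q$. For the same reason $P_i\not\to P_j$ when $i<j$.

The nonzero maps between distinct bricks of $F$ are
\[
A\to M,E,\qquad C\to N,E,\qquad E\to M,N,B,\qquad M,N\to B.
\]
For each of these maps $P\to Q$, and for $P=Q$, we thus have $P_i\to Q_j$ whenever $i\geq j$. For $i<j$, we have $P_i\to Q_j$ except in the following situations:
\begin{itemize}
\item $P=Q$, or the map is $M\to B$ or $N\to B$;
\item in case~(I), the map is $A\to E$ or $C\to E$;
\item in case~(II), the map is $E\to M$ or $E\to N$.
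\end{itemize}

For a compatible set $D$, the element of $L_F$ with $X=\lperp D$ has its upper covers labelled by $D$. They span a pure interval of dimension $|D|$. Its labels are the elements of $(\lperp D)^\perp$ that send no arrow to $(\lperp D\cup D)^\perp$.

\emph{Case (I).}
Take $D=\{A_m,B_m,C_m\}$. Then $\lperp D$ consists of the $A_i,B_i,C_i,M_i,N_i$ with $i<m$. Hence $(\lperp D)^\perp=D\cup\{E_m\}$ and $(\lperp D\cup D)^\perp=\varnothing$. The compatible sets of labels of the interval are the eight subsets of $D$ and $\{E_m\}$. So this pure interval of dimension three has $9$ elements and $13$ covers. But a $3$-polytope with $9$ vertices has at least $14$ edges.

\emph{Case (II).}
Take $D=\{A_1,B_m,C_1\}$. Then $\lperp D$ consists of the $B_i,M_i,N_i$ with $i<m$, and $(\lperp D\cup D)^\perp$ consists of the $A_i,C_i$ with $i>1$. So $M_m$, $N_m$ and $E_1$ are labels of the interval. They are pairwise compatible, and therefore span a pure interval of dimension three properly contained in the first one. A cell of a polytopal complex cannot properly contain a cell of the same dimension.

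In both cases $L$ is not polytopal. \qed

\part{Open problems}\label{part:open}

\section{The remaining types}

The faces that obstruct polytopality in type $D$ come from the trivalent node, which type $B$ lacks. We expect, but have not proved, the following.

\begin{conjecture}
For linear $c$, the pure intervals of $\Tam_s(B_n,c)$ are the cells of a polytopal subdivision of the cyclohedron.
\end{conjecture}

Our obstructions only use faces of types $A_1\times A_1$, $A_2$ and $A_3$. Definition~\ref{def:standard} does not prescribe the shape of the larger polygons, so the following cases need a different argument. The definition makes sense without change for non-crystallographic groups.

\begin{question}
Do $m$-Tamari lattices exist in types $F_4$, $H_3$ and $H_4$?
\end{question}

\begin{question}
In types $B_n$ and $D_n$, is there a standard extension of the weak order with $\prod_i(1+me_i)$ elements whose pure intervals subdivide the permutahedron?
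\end{question}

Theorems~\ref{thm:A} and~\ref{thm:B} also constrain any construction meant to work in all types. If it is a semidistributive extension with the expected dimensions and sizes on faces, then some face of dimension at most two must differ from the type $A$ model. The $m$-Cambrian lattices of~\cite{STW} already differ from the $m$-Tamari lattices in rank two.

\end{document}
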